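\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Lax pairs and first integrals for two nonlinear coupled oscillators:
the three integrable cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A system of two oscillators with cubic coupling and eight parameters is considered.
Kudryashov gave a Lax pair and two first integrals for the subfamily with equal
coupling coefficients. We find all values of the parameters for which the nonlinear
system has a polynomial first integral, of any degree, that is invariant under its
scaling symmetry. There are exactly three cases, and we give a Lax pair in each.
The first is Kudryashov's. The second reduces to the Chazy X equation, and its
spectral curve has genus three. In the third the coupling coefficients are in the
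ratio $6:11$. This case has three independent polynomial first integrals and is
solved by inverting one Abelian integral. We also show that, outside the second
case's coupling ratio, a rational first integral can exist only if the ratio is rational.
\end{abstract}

\section{Introduction}

A Lax pair \cite{Lax} yields the first integrals of a system of ordinary
differential equations as spectral invariants of a matrix. Kudryashov \cite{Kud}
applied the AKNS scheme \cite{AKNS} in this way to the oscillators
\begin{equation}\label{sys}
a_1q''+b_1q'+c_1pq^2+d_1q=0,\qquad a_2p''+b_2p'+c_2qp^2+d_2p=0 .
\end{equation}
He obtained a Lax pair and two first integrals when
\[
c_1/a_1=c_2/a_2,\qquad b_1/a_1=-b_2/a_2,\qquad d_1/a_1=d_2/a_2 .
\]
A calculation within one scheme cannot show whether other integrable cases exist.

Two neighbouring problems have been studied in detail. For complex conjugate $p$ and
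$q$, system \eqref{sys} describes travelling waves of the cubic Ginzburg--Landau
equation. Its singularities and meromorphic solutions are treated in \cite{CMNW}.
Also, the system without linear terms reduces to a third-order equation of the class
in which Chazy \cite{Chazy} looked for equations with single-valued solutions.
His equation X has a first integral of weight twelve. It was integrated by Cosgrove
\cite{Cos}, and its geometry was described by Guillot \cite{Gui}. These works concern
single-valued solutions, and integrable equations with branching solutions lie
outside their scope.

Our aim is to find every case in which \eqref{sys} has a polynomial first integral
with the same symmetry as those of \cite{Kud}. We assume neither a bound on the degree
nor the Painlev\'e property. The integrability of the second case on our list is that
of Chazy X and is due to the authors above. We have not found in the literature its
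Lax pair of genus three, the third case, or the completeness of the list.

The paper has the following plan. Section 2 normalizes the system and states the
results. Section 3 constructs the Lax pairs, first integrals and solutions.
Section 4 determines the possible coupling coefficients, and Section 5 the possible
linear terms.

\section{The system of coupled equations and its Lax pairs}

The parameters are complex, and $a_1a_2c_1c_2\ne0$. Put
\[
k_j=-c_j/a_j,\qquad \beta_j=b_j/a_j,\qquad \Delta_j=\beta_j^2/4-d_j/a_j .
\]
System \eqref{sys} is invariant under $(q,p)\mapsto(\sigma q,p/\sigma)$. We call a
polynomial in $q,q',p,p'$ \emph{balanced} if it has this invariance. The balanced
polynomials are the polynomials in
\[
u=pq,\qquad w_1=pq',\qquad w_2=qp',\qquad z=p'q',\qquad\text{where } uz=w_1w_2 .
\]
We also write $W=w_1-w_2$.

A \emph{balanced Lax pair} is a pair of square matrices $A$, $B$, polynomial in
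$q,q',p,p'$ and in a parameter $\lambda$, with the following properties. The equation
\begin{equation}\label{lax}
A'=BA-AB
\end{equation}
holds on solutions, and the traces $\operatorname{tr}A^k$ are balanced and do not all
reduce to functions of $\lambda$. The traces are balanced whenever the symmetry acts
on $A$ by conjugation, as it does in the AKNS scheme.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[(a)] System \eqref{sys} has a nonconstant balanced polynomial first integral.
\item[(b)] System \eqref{sys} has a balanced Lax pair.
\item[(c)] $\beta_1+\beta_2=0$ and, up to an exchange of the oscillators, one of the
following holds:
\[
\begin{array}{lll}
\mathrm{I.} & k_1=k_2, & \Delta_1=\Delta_2;\\[2pt]
\mathrm{II.} & k_1:k_2=(7-3\sqrt3):(7+3\sqrt3), &
(2+\sqrt3)\Delta_1=(2-\sqrt3)\Delta_2;\\[2pt]
\mathrm{III.} & k_1:k_2=6:11, & \Delta_1=\Delta_2=0 .
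\end{array}
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{rat}
If \eqref{sys} has a nonconstant rational first integral, balanced or not, then
$k_1/k_2$ is rational or equals $(38\pm21\sqrt3)/11$, the ratio of case II.
\end{theorem}

Clearly (b) implies (a). Section 3 proves that (c) implies (b), and Sections 4 and 5
prove that (a) implies (c).

The substitution $q\to e^{-\gamma t}q$, $p\to e^{\gamma t}p$ with
$\gamma=(\beta_1-\beta_2)/4$ maps balanced polynomials to balanced polynomials
without introducing $t$. It gives the normal form
\begin{equation}\label{nf}
q''+bq'=(k_1u+\nu_1)q,\qquad p''+bp'=(k_2u+\nu_2)p,
\end{equation}
where $b=(\beta_1+\beta_2)/2$ and $\nu_j=\Delta_j-b^2/4$. Rescaling $q$ multiplies
$k_1$ and $k_2$ by an arbitrary common nonzero factor. For $b=0$ we have
\begin{equation}\label{red}
\begin{gathered}
u'=w_1+w_2,\qquad w_j'=z+(k_ju+\nu_j)u,\\
z'=(k_2u+\nu_2)w_1+(k_1u+\nu_1)w_2 .
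\end{gathered}
\end{equation}

If $b=\nu_1=\nu_2=0$, then $X=q'/q$ satisfies $X'+X^2=k_1u$ and
$u''=2Xu'-2X^2u+(k_1+k_2)u^2$. Hence
\begin{equation}\label{chazy}
X'''=6X^2X'+(k_2/k_1-1)(X'+X^2)^2 .
\end{equation}
In case II the coefficient is $3(9+7\sqrt3)/11$, and \eqref{chazy} is Chazy X. In case
III it is $5/6$, and the equation is not in Chazy's list.

\section{Three cases of coupled oscillators and their first integrals}

Throughout this section $b=0$.

\subsection*{Case I}

Take $k_1=k_2=2$ and $\nu_1=\nu_2=\nu$. Up to notation, the pair of \cite{Kud} is
\[
A=\begin{pmatrix}2\lambda^2-u-\nu/2&2\lambda q+q'\\
2\lambda p-p'&-2\lambda^2+u+\nu/2\end{pmatrix},\qquad
B=\begin{pmatrix}\lambda&q\\ p&-\lambda\end{pmatrix}.
\]
The determinant of $A$ gives the first integrals $W$ and $H=z-u^2-\nu u$. For $\nu=0$
we have $u'^2=4u^3+4Hu+W^2$, so in general $u=\wp(t-t_0)$.

\subsection*{Case II}

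Take $k_{1,2}=\frac73\mp\sqrt3$ and $\nu_{1,2}=(4\mp2\sqrt3)\mu$ with arbitrary $\mu$.
Put
\[
g=\tfrac14(u'+\sqrt3\,W),\qquad h=\tfrac12z-\tfrac13u^2-\mu u,\qquad U=2u+4\mu .
\]
Equations \eqref{red} and the relation $uz=w_1w_2$ become
\begin{gather}
g'=h,\qquad h'=Ug,\qquad u''=6u^2+12\mu u+4h,\label{II}\\
Q:=u'^2+4gu'-8g^2-12uh-4u^3-12\mu u^2=0 .\notag
\end{gather}
The polynomial $Q$ is constant on every solution of \eqref{II}.

We apply the Lenard recursion of the Korteweg--de Vries hierarchy to the potential
$U$. Let $\Lambda r=r'''-4Ur'-2U'r$. Equations \eqref{II} give
\[
\Lambda1=-4u',\qquad \Lambda u=4h'-4\mu u',\qquad
\Lambda h=8gh-12\mu h',\qquad \Lambda(g^2)=0 .
\]
It follows that
\[
R=\lambda^3+(4\mu-u)\lambda^2+(3\mu^2-3\mu u-h)\lambda-g^2
\]
satisfies $\Lambda R=4\lambda R'$. This is the Lax equation \eqref{lax} for
\[
A=\begin{pmatrix}-R'/2&R\\ T&R'/2\end{pmatrix},\qquad
B=\begin{pmatrix}0&1\\ U+\lambda&0\end{pmatrix},\qquad T=(U+\lambda)R-\tfrac12R'' .
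\]
Explicitly,
\begin{align*}
R'={}&-u'\lambda^2-(3\mu u'+Ug)\lambda-2gh,\\
T={}&\lambda^4+(u+8\mu)\lambda^3+(u^2+7\mu u+19\mu^2+h)\lambda^2\\
&+\bigl[3\mu(u+2\mu)^2+(4\mu-u)h+u'g-g^2\bigr]\lambda+h^2 .
\end{align*}
Multiplying out, we find $-\det A=\Pi(\lambda)+\frac14Q\lambda^2(\lambda+3\mu)^2$, where
\begin{gather*}
\Pi(\lambda)=\lambda\bigl[\lambda(\lambda+4\mu)(\lambda+\mu)^2(\lambda+3\mu)^2+J\bigr],\\
J=g^4-u'g^3+3ug^2h-h^3+3\mu\bigl[(\mu-u)h^2+u'gh-(u+2\mu)^2g^2\bigr].
\end{gather*}
Thus $J$ is a balanced first integral. It is nonconstant, since it equals
$u^6/27+O(u^5)$ when $p'=q'=0$. We denote by $J_0$ the polynomial $J$ with $\mu=0$.

For general $J$ the spectral curve $\zeta^2=\Pi(\lambda)$ has genus three. If
$\lambda_i$ are the roots of $R$, then the points $(\lambda_i,\zeta_i)$ with
$\zeta_i=R'(\lambda_i)/2$ lie on this curve, and
\[
u=4\mu+\sum_{i=1}^3\lambda_i,\qquad
\sum_{i=1}^3\frac{\lambda_i^k\lambda_i'}{\zeta_i}=-2\delta_{k2}\quad(k=0,1,2).
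\]
By Jacobi inversion \cite[Ch.~IIIa]{Mum}, the coefficients of $R$ and $R'$ are
meromorphic functions on the Jacobian, regular off the theta divisor, evaluated along
a linear flow. The variables $u,u',g,h$ are rational in these coefficients. So along a
general solution every balanced polynomial is the restriction of an Abelian function
to a straight line.

\subsection*{Case III}

The system is
\begin{equation}\label{III}
q''=6pq^2,\qquad p''=11qp^2 .
\end{equation}
Differentiation shows that it has the first integrals
\begin{align*}
F&=4p'^3q'-12p'^2p^2q^2-36p'q'p^3q+9q'^2p^4+96p^5q^3,\\
L&=9q'^4p-9q'^3p'q-39q'^2p^2q^3+60q'p'pq^4-12p'^2q^5-32p^3q^6 .
\end{align*}
The product $F^3L^2$ is balanced.

A third integral comes from the linear equation $\psi''=u\psi$. By \eqref{red}, one of
its solutions is
\[
G=3w_1-2w_2,\qquad G'=z-4u^2 .
\]
Consider the binary form $\Phi(\psi,\chi)=\sum_{k=0}^7f_k\psi^k\chi^{7-k}$ with
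\begin{gather*}
f_0=72,\quad f_1=0,\quad f_2=-252u,\quad f_3=84(w_1+w_2),\quad f_4=-42(z+u^2),\\
f_5=42uw_1,\quad f_6=-7(w_1W+3u^3),\quad f_7=zW+u^2(3w_2-2w_1).
\end{gather*}
Using \eqref{red} and $uz=w_1w_2$, one verifies the eight identities
\[
f_k'+(k+1)f_{k+1}+(8-k)uf_{k-1}=0\qquad(0\le k\le7,\quad f_{-1}=f_8=0).
\]
They say that $\Phi(\psi,\psi')$ is constant for \emph{every} solution of
$\psi''=u\psi$. In particular $M=\Phi(G,G')$ is a balanced first integral.

The terms of lowest degree in $F$, $L$, $M$ are $4p'^3q'$, $9q'^3W$, $72(p'q')^7$.
These are algebraically independent. Hence \eqref{III} has three independent
polynomial first integrals, the largest possible number. For the original system
\eqref{sys} with $\beta_1\ne0$, the integrals $F$ and $L$ acquire exponential factors,
while $M$ and $F^3L^2$ remain autonomous.

Let $\mathcal H$ be the Hessian matrix of
$\Phi+\frac12\lambda(G\chi-G'\psi)^2$ with respect to $(\psi,\chi)$, evaluated at
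$(G,G')$. The quadratic form $\mathcal H$ is constant on all solutions of
$\psi''=u\psi$. Therefore
\[
A=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\mathcal H,\qquad
B=\begin{pmatrix}0&1\\u&0\end{pmatrix}
\]
satisfy \eqref{lax}. Here $\lambda$ enters only $A$. By Euler's identity the
coefficient of $\lambda$ in $\det A$ is $42M$, so the pair is balanced.

To solve \eqref{III} when $G\not\equiv0$, choose a solution $\psi$ with
$G\psi'-G'\psi=1$. Then
\[
y(\xi)=\tfrac1{72}\,\Phi(\psi-\xi G,\ \psi'-\xi G')
\]
is a polynomial of degree at most seven in $\xi$. Its coefficients are constants,
given explicitly by the initial data. The function $x=\psi/G$ satisfies $x'=G^{-2}$
and $y(x)=G^{-7}$. Consequently
\[
t-t_0=\int\frac{dx}{y(x)^{2/7}},\qquad G=y^{-1/7},\qquad
pq=\frac{G''}{G}=\frac{6y_x^2-7yy_{xx}}{49\,y^{10/7}} .
\]
Finally, $q$ follows from $q'/q=(G+2u')/(5u)$.

\section{First integrals of the system without linear terms}

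Give $q,p$ \emph{weight} $1$ and $q',p'$ weight $2$. Give $q,q'$ \emph{charge} $1$ and
$p,p'$ charge $-1$. A polynomial has \emph{type} $(m,e)$ if all its terms have weight
$m$ and charge $e$. Let $E$ and $S$ be the linear vector fields that multiply such a
polynomial by $m$ and by $e$. The part of highest weight of the vector field of
\eqref{sys} or \eqref{nf} is
\[
D_0=q'\partial_q+p'\partial_p+u\,(k_1q\,\partial_{q'}+k_2p\,\partial_{p'}).
\]
In this section an \emph{integral} is a nonconstant polynomial of a definite type
that is annihilated by $D_0$. For the corresponding values of $k_j$, the integrals
$J_0$, $F$, $L$ have types $(12,0)$, $(8,-2)$, $(9,3)$.

\begin{lemma}\label{l1}
If $P\ne0$ is homogeneous in weight and divides $D_0P$, then $D_0P=0$. The irreducible
factors of an integral are integrals. For an integral of type $(m,e)$, the number
$m-2|e|$ is nonnegative and differs from $1$ and $2$. If $k_1\neq k_2$, there is no
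integral of type $(2,-1)$, $(4,-2)$ or $(7,0)$.
\end{lemma}

\begin{proof}
By weight, $D_0P=(cq+\tilde cp)P$. The terms of highest and lowest charge give
$c=\tilde c=0$. An irreducible factor $P$ of an integral has a definite type and
divides $D_0P$, which proves the second claim.

The part of lowest degree of an integral is annihilated by
$q'\partial_q+p'\partial_p$. The polynomial kernel of this operator is well known to be
$\mathbb C[q',p',W]$. For a monomial $q'^ip'^jW^l$ we have $m-2|e|=4\min(i,j)+3l$.

Up to a factor, the candidates of the three listed types are therefore $p'$,
$p'^2+cp^3q$ and $zW+u^2(cw_1+\tilde cw_2)$. The first two require $k_2=0$. In the
derivative of the third, the coefficients of $uw_1^2$, $uw_2^2$, $uw_1w_2$ are
\[
k_2+2c,\qquad 2\tilde c-k_1,\qquad 2(k_1-k_2)+3(c+\tilde c).
\]
They vanish together only if $k_1=k_2$.
\end{proof}

For the rest of the section let $k_1\ne k_2$. Solutions with $q\sim t^{s-1}$ and
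$p\sim t^{-s-1}$ exist when $k_1:k_2=(s-1)(s-2):(s+1)(s+2)$, that is, when
\begin{equation}\label{s}
s^2-3\,\frac{k_2+k_1}{k_2-k_1}\,s+2=0 .
\end{equation}
The two roots have product $2$ and differ from $\pm1,\pm2$. Put
\[
\rho_\pm(s)=\tfrac72\pm\sqrt{6s^2+\tfrac14}.
\]
We call a root $s$ \emph{nodal} if both $\rho_\pm(s)$ are positive rational numbers.
A nodal root satisfies $-\frac1{24}\le s^2<2$.

The numbers $\rho_\pm$ are Kovalevskaya exponents, and their use to restrict first
integrals goes back to Yoshida \cite{Yos}. The next lemma combines that idea with the
local theory of invariant curves, which supplies a bound on the degree.

\begin{lemma}\label{l2}
Let $P$ be an irreducible integral of type $(m,e)$, and let $s$ be a root of \eqref{s}.
Then
\[
m-es=n_-\rho_-(s)+n_+\rho_+(s)
\]
with integers $n_\pm\ge0$. If $s$ is not nodal, then $n_\pm\le1$, and up to a constant
factor at most one irreducible integral has $n_+=1$.
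\end{lemma}

\begin{proof}
Normalize $k_1=(s-1)(s-2)$ and $k_2=(s+1)(s+2)$. On the plane $q=p=1$ use the
coordinates $X=q'$, $Y=p'$. The field $D_0-\frac12(X+Y)E-\frac12(X-Y)S$ is tangent to
this plane, where it reads
\[
\dot X=k_1-\tfrac32X^2-\tfrac12XY,\qquad \dot Y=k_2-\tfrac32Y^2-\tfrac12XY .
\]
The restriction $f$ of $P$ satisfies $\dot f=Cf$ with
$C=-\frac m2(X+Y)-\frac e2(X-Y)$. The plane is transverse to the orbits of $E$ and $S$.
Hence $f$ has no multiple factor, and nonproportional irreducible integrals have
coprime restrictions.

The point $(s-1,-s-1)$ is an equilibrium, and $C=m-es$ there. The linearization has
trace $7$ and determinant $12-6s^2$, so its eigenvalues are $\rho_\pm$. The lowest
homogeneous part of $f$ at this point is an eigenfunction of the linearized field with
eigenvalue $m-es$. This gives the formula.

If $s$ is not nodal, the eigenvalues are not both zero and their ratio is not a
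positive rational number. Through such a point there pass exactly two formal invariant
branches, and they are smooth and transverse \cite{Sei}. Write them as $x_\pm=0$, with
$\dot x_\pm=(\rho_\pm+\dots)x_\pm$. Then $f$ is a unit times $x_-^{n_-}x_+^{n_+}$.
The remaining claims follow from the absence of multiple and common factors.
\end{proof}

If $m-es=\rho_\pm(s)$, then $(m-es-3)(m-es-4)=6s^2$, or
\begin{equation}\label{quad}
(6-e^2)s^2+e(2m-7)s-N=0,\qquad N=(m-3)(m-4).
\end{equation}
The discriminant is $e^2+24N\ge0$, so in this situation $s$ is real.

Choose a root $s$ of \eqref{s} with $|s|\ge\sqrt2$. It is not nodal. Exchanging the
oscillators changes the signs of the roots and of all charges, so we may assume
$\operatorname{Re}s\ge0$. The other root is $\tilde s=2/s$.

\begin{proposition}\label{prop}
Let $P$ be an irreducible integral with $e\le0$. Then either $s=2\sqrt3$ and $P$ is a
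constant multiple of $J_0$, or $s=10$ and $P$ is a constant multiple of $F$. These
values of $s$ give the ratios $k_1:k_2$ of cases II and III.
\end{proposition}

\begin{proof}
Write $e=-n$. The number $v=m+ns$ has positive real part, so by Lemma \ref{l2} it
equals $7$ or $\rho_\pm(s)$.

Suppose $v=7$. If $n>0$, then $s$ is real and $s\ge\sqrt2$. Lemma \ref{l1} leaves only
the type $(5,-1)$, which gives the forbidden value $s=2$. If $n=0$, the type is
$(7,0)$, which is also excluded.

Hence $v=\rho_\pm(s)\neq7$ and \eqref{quad} holds. So $s$ is real, $s\ge\sqrt2$ and
$\rho_-(s)\le0$. It follows that $v=\rho_+(s)>7$. Since $m\ge2n$ and
$\rho_+(s)<4+\sqrt6\,s$, we have $n\le2$.

Suppose that $\tilde s$ is not nodal. Since $0\le\rho_\pm(\tilde s)\le7$,
Lemma \ref{l2} gives $m+n\tilde s\le7<v$. Thus $n\geq1$ and $m\le6$, and
Lemma \ref{l1} leaves the types $(5,-1)$ and $(6,-1)$. For the first, \eqref{quad} has
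the roots $1$ and $-2/5$, both less than $\sqrt2$. For the second,
$s=(5+\sqrt{145})/10<2$, so $m+n\tilde s>7$. Both are impossible.

Thus $\tilde s$ is nodal. In particular $1+96/s^2$ is the square of a rational number.

Let $n=0$. Then $6s^2=N$ with $m\ge8$, so $N\ge20$ and $N(N+576)$ is a perfect square.
Factoring the difference $(N+288)^2-N(N+576)=288^2$ gives $N=d+144^2/d-288$ for a
divisor $d$ of $144^2$. The values $N\ge20$ of this form are
\begin{gather*}
24,\ 49,\ 72,\ 100,\ 150,\ 192,\ 324,\ 392,\ 507,\ 600,\ 882,\ 1024,\\
1452,\ 2025,\ 2312,\ 3174,\ 4900,\ 6627,\ 10082,\ 20449 .
\end{gather*}
Only $72$ and $600$ are products of two consecutive integers. They give
$(s,m)=(2\sqrt3,12)$ and $(s,m)=(10,28)$.

Let $n=1$ or $2$. By Lemma \ref{l2}, $m+n\tilde s$ is rational, so $s$ and $\rho_+(s)$
are rational. Since $N$ is even, \eqref{quad} shows that $\ell=5s$ is an integer. Both
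$\ell^2+2400$ and $24\ell^2+25$ are then perfect squares. The first condition gives
$\ell=600/d-d$ for a divisor $d$ of $600$, so
\[
\ell\in\{10,25,38,50,67,94,115,146,197,298,599\}.
\]
Modulo $7$ the two squares are $\ell^2-1$ and $3(\ell^2-1)$, and $3$ is a nonresidue.
So $7$, and hence $49$, divides $\ell^2+2400$. This means $\ell\equiv\pm1\pmod{49}$,
which leaves $50$, $146$, $197$. For the last two, $24\ell^2+25$ equals $511609$ and
$931441$, which are not squares. Hence $s=10$, and the type is $(18,-1)$ or $(8,-2)$.

For $s=2\sqrt3$ we have $\rho_\pm=12,-5$, and for $s=10$ we have $\rho_\pm=28,-21$. In
every surviving case $n_+=1$, so $P$ is unique up to a factor. Each of $J_0$ and $F$
has an irreducible factor with $e\le0$. By the list of types, this factor is the whole
polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat}]
We may assume $k_1\ne k_2$. The numerator and denominator of a rational first integral
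in lowest terms divide their own derivatives. Take the part of highest weight of a
nonconstant one. By Lemma \ref{l1} we obtain an irreducible integral of some type
$(m,e)$. If $e=0$, Proposition \ref{prop} applies. If $s$ is rational, so is $k_1/k_2$.

Otherwise $m-es$ and $m-e\tilde s$ are irrational. By Lemma \ref{l2} neither root is
nodal, and both satisfy \eqref{quad}. They are distinct, because $s^2=2$ would give
$\rho_\pm=7,0$. Hence $s+\tilde s$ is rational, and by \eqref{s} so is $k_1/k_2$.
\end{proof}

\section{Conditions on the linear terms}

We now prove that (a) implies (c). Let $I=I_0+I_1+I_2+\cdots$ be a nonconstant balanced
first integral of \eqref{nf}, where $I_j$ has weight $m-j$ and $I_0\ne0$. The vector
field of \eqref{nf} is $D_0+D_1+D_2$, with
\[
D_1=-b\,(q'\partial_{q'}+p'\partial_{p'}),\qquad
D_2=\nu_1q\,\partial_{q'}+\nu_2p\,\partial_{p'} .
\]
Thus $I_0$ is an integral of $D_0$. It has charge zero, so one of its irreducible
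factors has $e\le0$. By Proposition \ref{prop} there are three possibilities:
\begin{itemize}
\item $k_1=k_2$.
\item The ratio is that of case II. No factor has negative charge, so all have charge
zero, and we may take $I_0=J_0^r$ with $r\ge1$.
\item The ratio is that of case III, and $I_0=F^rK$ with $r\ge1$ and $F\nmid K$.
\end{itemize}
We normalize $k_1,k_2$ as in Section 3. It remains to find $b,\nu_1,\nu_2$.

Put $Z=q\,\partial_{q'}+p\,\partial_{p'}$. Then
$E+[D_0,Z]=3(q'\partial_{q'}+p'\partial_{p'})$. The equation $D_0I_1+D_1I_0=0$
therefore becomes $D_0(3I_1-bZI_0)=bmI_0$. So if $b\ne0$, there is a balanced
polynomial $\Theta$ of weight $m-1$ with
\begin{equation}\label{theta}
D_0\Theta=I_0 .
\end{equation}
If $b=0$, then
\begin{equation}\label{second}
D_0I_2=-D_2I_0 .
\end{equation}
As in the Poincar\'e--Melnikov method, we test these equations along solutions of the
unperturbed field $D_0$.

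\subsection*{The ratio of case I}

Along a general solution of $D_0$, every balanced polynomial is an elliptic function.
Equation \eqref{theta} would give $\Theta=I_0t+\mathrm{const}$ with $I_0\ne0$. Hence
$b=0$.

Let $H=z-u^2$. Every balanced polynomial has the form $P_1(u,W,H)+u'P_2(u,W,H)$.
Since $u=\wp(t-t_0)$, it is constant on solutions only if it is a polynomial in $W$ and
$H$. So $I_0=\phi(W,H)$, and \eqref{second} reads
\[
D_0\bigl(I_2+\tfrac12(\nu_1+\nu_2)u\phi_H\bigr)
=(\nu_2-\nu_1)\bigl(u\phi_W-\tfrac12W\phi_H\bigr).
\]
A nonzero combination of $\wp$ and $1$ has no elliptic primitive. Since $\phi$ is not
constant, $\nu_1=\nu_2$.

\subsection*{The ratio of case II}

By Section 3, along a general solution of $D_0$ the polynomial $\Theta$ is an Abelian
function evaluated on a linear flow, and it is regular at the initial point. A linear
flow on a compact torus returns arbitrarily close to its initial point at arbitrarily
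large real times. This is incompatible with $\Theta=I_0t+\mathrm{const}$. Hence $b=0$.

Write $\nu_{1,2}=(4\mp2\sqrt3)\mu+\delta$, and suppose $\delta\ne0$. For $\delta=0$ the
polynomial $J$ is a first integral, so $D_2J_0-\delta ZJ_0$ is the $D_0$-derivative of a
balanced polynomial. By \eqref{second}, the same is true of $J_0^{r-1}ZJ_0$. The
balanced variables of a general solution are meromorphic in $t$. Therefore, on general
solutions,
\begin{equation}\label{res}
\oint ZJ_0\,dt=0
\end{equation}
along every closed contour that avoids the poles.

With $\mu=0$ we have $Zu=0$, $Zu'=2u$, $Zg=u/2$ and $Zh=u'/2$. Hence
\[
ZJ_0=3u^2gh-\tfrac32u'h^2 .
\]
Equations \eqref{II} with $\mu=0$ have the solution
\[
u=-\bigl(\log(t^6+t)\bigr)'',\qquad g=\frac{15t^2}{t^5+1},
\]
for which $2u$ is an Adler--Moser potential \cite{AM}. On it $Q=0$, since $Q$ is
constant and tends to zero at infinity. By continuous dependence on initial data,
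\eqref{res} holds for this solution along a small circle about $t=0$. But there
$u\sim t^{-2}$, $g\sim15t^2$ and $h\sim30t$, so $ZJ_0\sim4050/t$. This contradiction
shows that $\delta=0$.

\subsection*{The ratio of case III}

\emph{A particular solution.} Put $y=1-x^3$ and $dx/dt=y^{2/7}$. Substitution shows
that
\begin{equation}\label{gamma}
\begin{aligned}
q&=\tfrac6{49}(7+2x^3)\,y^{-4/7},& q'&=\tfrac{108}{343}x^2(7-x^3)\,y^{-9/7},\\
p&=x\,y^{-6/7},& p'&=\tfrac17(7+11x^3)\,y^{-11/7}
\end{aligned}
\end{equation}
is a solution of \eqref{III}. Setting $x=0$ shows that it lies on the irreducible
hypersurface $\Sigma=\{F=0\}$. The ratio $w_1/w_2$ is not constant on it, so its images
under the flows of $E$ and $S$ are Zariski dense in $\Sigma$. In particular, $K$ is a
nonzero constant on \eqref{gamma}.

On \eqref{gamma}, a polynomial $P$ of type $(m',e')$ equals $y^{-(5m'-e')/7}$ times a
polynomial in $x$. If $F\mid D_0P$ and $F\nmid P$, this expression is a nonzero
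constant, so $7\mid 5m'-e'$. For $F$ itself $5m'-e'=42$. Taking $P=K$, we get $7\mid m$.
Removing the highest power of $F$ from a polynomial now gives the following rule:
\begin{quote}
$(*)$\quad If $P$ is balanced, of weight $m-1$ or $m-2$, and $F^j\mid D_0P$, then
$F^j\mid P$.
\end{quote}

\emph{Three periods.} Take a Pochhammer contour about $x=1$ and
$x=\omega=e^{2\pi i/3}$, avoiding the finitely many poles that occur below. Along it
\eqref{gamma} is a closed curve. Put $\langle f\rangle=\oint f\,dt$. Then
$\langle D_0f\rangle=0$ for every rational function $f$ that is regular on the curve.
We claim that
\begin{equation}\label{per}
\langle1\rangle\ne0,\qquad \langle qq'p^4\rangle\ne0,\qquad \langle pp'q^5\rangle\ne0 .
\end{equation}
For an integer $n\ge0$ and a noninteger $\theta$,
\[
\oint x^ny^\theta\,dx=c_\theta\,(1-\omega^{n+1})\,
\mathrm B\Bigl(\frac{n+1}3,\theta+1\Bigr),\qquad c_\theta\ne0 .
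\]
This is nonzero for $(n,\theta)=(0,-\frac27)$, $(6,-\frac{39}7)$ and $(1,-\frac{39}7)$.
The first of these is $\langle1\rangle$.

Put $\eta=x^3/7$. For $\theta=-39/7$, multiplying the integrand by $\eta$ multiplies
the integral by $(n+1)/(7n-89)$. Up to nonzero constants, the other two integrands in
\eqref{per} are
\[
x^6(1+\eta-2\eta^2)\,y^{-39/7}dx,\qquad x(1+11\eta)(1+2\eta)^5\,y^{-39/7}dx .
\]
The first gives the factor $1-\frac7{47}-\frac{70}{611}=\frac{450}{611}$. In the second,
the successive multipliers are
\[
-\tfrac2{82},\quad-\tfrac5{61},\quad-\tfrac8{40},\quad-\tfrac{11}{19},\quad
\tfrac{14}2,\quad\tfrac{17}{23}.
\]
Only the term in $\eta^6$ has the prime $23$ in its denominator, so the sum is nonzero.
This proves \eqref{per}.

\emph{The damping.} If \eqref{theta} holds, then $(*)$ gives $\Theta=F^rP$ with
$D_0P=K$. Thus $K\langle1\rangle=0$, which is false. Hence $b=0$.

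\emph{The first condition on $\nu_1,\nu_2$.} By \eqref{second} and $(*)$ we have
$I_2=F^{r-1}P$, where $D_0P=-rKD_2F-FD_2K$. Therefore $\langle D_2F\rangle=0$. Put
\[
F_2=-4\nu_1p'^2pq+(2\nu_1-6\nu_2)p'q'p^2+(28\nu_1+15\nu_2)p^4q^2 .
\]
Direct calculation gives
\[
D_2F+D_0F_2=24(4\nu_1-3\nu_2)\,qq'p^4 .
\]
By \eqref{per}, $(\nu_1,\nu_2)=(3c,4c)$ for some $c$, and $D_2F=-D_0F_2$. Then
\[
D_0\bigl(I_2-rF^{r-1}KF_2\bigr)=-F^rD_2K .
\]
By $(*)$ the polynomial in parentheses is divisible by $F^r$. Hence
$\langle D_2K\rangle=0$.

\emph{The second condition.} The polynomial $K$ is unknown, so we transfer this
relation to $L$ by means of the invariant volume. Put
\[
\Xi=\frac{F_2}{\partial F/\partial q'}\,\partial_{q'},\qquad V=D_2+[D_0,\Xi].
\]
The denominator is nonzero at $x=0$ on \eqref{gamma}. For each integral $P$ of $D_0$ we
have $VP=D_2P+D_0(\Xi P)$. So $VF=0$ identically, $\langle VK\rangle=0$, and
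$\langle VL\rangle=\langle D_2L\rangle$. Since $D_0$ and $D_2$ are divergence-free,
$\operatorname{div}V=D_0(\operatorname{div}\Xi)$.

At a general point of $\Sigma$ the fields $D_0,E,S$ form a basis of the tangent space.
So on $\Sigma$ we can write $V=v_0D_0+v_1E+v_2S$. The field $V$ lowers weight by one and
preserves charge. Hence the rational functions $v_1,v_2$ have weight $-1$ and charge $0$.

Consider the volume form $dq\wedge dq'\wedge dp\wedge dp'/dF$ on $\Sigma$. With respect
to it the divergences of $D_0,E,S$ are $0,-2,2$. Since $VF=0$, the divergence of $V$ is
the restriction of $\operatorname{div}V$. Thus
\[
D_0v_0-3v_1+2v_2=D_0(\operatorname{div}\Xi)\quad\text{on }\Sigma .
\]
The integral $K$ has type $(m_K,2r)$ with $m_K>0$, so $VK=(m_Kv_1+2rv_2)K$ on $\Sigma$.
Integrating these two relations along the contour gives
\[
-3\langle v_1\rangle+2\langle v_2\rangle=0,\qquad
m_K\langle v_1\rangle+2r\langle v_2\rangle=0 .
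\]
The determinant is $-6r-2m_K\ne0$, so $\langle v_1\rangle=\langle v_2\rangle=0$.
Consequently
\[
\langle D_2L\rangle=\langle VL\rangle=L\,\langle9v_1+3v_2\rangle=0 .
\]
On the other hand, for $(\nu_1,\nu_2)=(3c,4c)$ direct calculation gives
\[
D_2L+c\,D_0\bigl(-36q'^2pq^2+39q'p'q^3-\tfrac35p^2q^5\bigr)=\tfrac{1584}5\,c\,pp'q^5 .
\]
By \eqref{per}, $c=0$, so $\nu_1=\nu_2=0$.

In all three cases $b=0$, so $\beta_1+\beta_2=0$ and $\nu_j=\Delta_j$. This completes
the proof of Theorem \ref{main}. \hfill$\square$

\section{Conclusion}

The nonlinear system \eqref{sys} has a balanced polynomial first integral, or
equivalently a balanced Lax pair, in exactly three cases. Besides the case of
\cite{Kud}, these are a case of Chazy X type with a spectral curve of genus three, and
the system $q''=6pq^2$, $p''=11qp^2$ together with its version with critical damping
and gain. The last system has three independent polynomial first integrals. Its
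solutions branch, as \eqref{gamma} shows, so it does not have the Painlev\'e property.

The word ``balanced'' cannot be removed from Theorem \ref{main}. For example,
$q''=2pq^2$, $p''=7qp^2$ has the first integral $q'W+p^2q^3$. Theorem \ref{rat} restricts
the coupling ratios for which such integrals, or rational ones, can occur. We have not
classified them.

\begin{thebibliography}{99}

\bibitem{Lax} P.D. Lax, Integrals of nonlinear equations of evolution and solitary
waves, Comm. Pure Appl. Math. \textbf{21} (1968) 467--490.

\bibitem{Kud} N.A. Kudryashov, Lax pair and first integrals for two of nonlinear
coupled oscillators, arXiv preprint, January 2021.

\bibitem{AKNS} M.J. Ablowitz, D.J. Kaup, A.C. Newell, H. Segur, The inverse scattering
transform -- Fourier analysis for nonlinear problems, Stud. Appl. Math. \textbf{53}
(1974) 249--315.

\bibitem{CMNW} R. Conte, M. Musette, T.W. Ng, C. Wu, All meromorphic traveling waves of
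cubic and quintic complex Ginzburg--Landau equations, arXiv:2307.04220.

\bibitem{Chazy} J. Chazy, Sur les \'equations diff\'erentielles du troisi\`eme ordre et
d'ordre sup\'erieur dont l'int\'egrale g\'en\'erale a ses points critiques fixes,
Acta Math. \textbf{34} (1911) 317--385.

\bibitem{Cos} C.M. Cosgrove, Chazy classes IX--XI of third-order differential
equations, Stud. Appl. Math. \textbf{104} (2000) 171--228.

\bibitem{Gui} A. Guillot, The geometry of Chazy's homogeneous third-order differential
equations, arXiv:1011.6090.

\bibitem{Mum} D. Mumford, Tata Lectures on Theta II, Birkh\"auser, Boston, 1984.

\bibitem{Yos} H. Yoshida, Necessary condition for the existence of algebraic first
integrals. I, Celestial Mech. \textbf{31} (1983) 363--379.

\bibitem{Sei} A. Seidenberg, Reduction of singularities of the differential equation
$A\,dy=B\,dx$, Amer. J. Math. \textbf{90} (1968) 248--269.

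\bibitem{AM} M. Adler, J. Moser, On a class of polynomials connected with the
Korteweg--de Vries equation, Comm. Math. Phys. \textbf{61} (1978) 1--30.

\end{thebibliography}
\end{document}
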